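\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\tT}{\widetilde{\mathbf T}}
\newcommand{\Met}{\mathcal D_b}
\newcommand{\Geo}{\mathcal D^*_{a,b}}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\mathfrak d_\infty}
\newcommand{\Iinf}{\underline I^+}
\newcommand{\Isup}{\overline I^+}
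\newcommand{\Iel}{I^+_{\mathrm{elem}}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Fav}{\mathrm{Fav}}
\newcommand{\Slow}{\mathrm{Slow}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\grad}{grad}

\title{A short proof of the large deviation principle at speed $n^d$\\
for the first-passage metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In first-passage percolation on $\Z^d$ with bounded weights, Verges computed, at speed $n^d$, the probability that the rescaled metric of a box dominates a given pseudometric. The rate is the integral of a local cost. For weights that are also bounded away from zero, he deduced a large deviation principle. We give a short proof of both theorems. The first comes from one two-sided inequality between two scales. For the second, a greedy rule lowers $O(n)$ weights and turns a metric that dominates the target into one that is close to it. This rule needs no positive lower bound on the weights, so the large deviation principle holds for every bounded distribution.
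\end{abstract}

\section{Introduction}

\subsection{Background and aims}

\paragraph{First-passage percolation.}
Fix $d\ge2$ and give the nearest-neighbour edges $e$ of $\Z^d$ independent nonnegative weights $\tau_e$ with common law $\nu$. Write $a$ and $b$ for the smallest and largest points of the support of $\nu$. We always assume $0<b<\infty$, the case $b=0$ being trivial, and we only consider configurations with all weights in $[a,b]$. The time $\tau(\pi)$ of a lattice path $\pi$ is the sum of the weights of its edges. For $A\subseteq\Z^d$ and $x,y\in A$, let $\T_A(x,y)$ be the infimum of $\tau(\pi)$ over lattice paths from $x$ to $y$ in $A$, and put $\T\coloneqq\T_{\Z^d}$. There is a seminorm $\mu$, the \emph{time constant}, such that for every $x\in\R^d$,
\begin{equation}\label{eq:mu}
 \tfrac1n\T(0,\lfloor nx\rfloor)\longrightarrow\mu(x)\qquad\text{almost surely and in }L^1;
\end{equation}
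see \cite[Chapter~2]{ADH}.

Kesten \cite{Kesten} found that for $\mu(\mathrm e_1)<\zeta<b$, the probability that $\T(0,n\mathrm e_1)\ge\zeta n$ is exponentially small in $n^d$. The existence of a rate was established by Chow and Zhang \cite{CZ} for the time between opposite faces of a box, and by Basu, Ganguly and Sly \cite{BGS} for the time between two points, in the plane and for regular $\nu$. Verges \cite{V} then treated the whole metric at once. The aims of the present article are:
\begin{itemize}
\item to give a short and self-contained proof of the two main theorems of \cite{V};
\item to remove the assumption $a>0$ from the second one.
\end{itemize}

\subsection{Framework}

The setting is that of \cite{V}. Throughout, $\|\cdot\|$ is the $\ell^1$ norm and $Q\coloneqq[0,1]^d$.

\paragraph{The rescaled random metric.}
For $z,z'\in\R^d$, set $\tau(z,z')\coloneqq\tau_e\|z-z'\|$ if both points lie on an edge $e$, seen as a segment, and $\tau(z,z')\coloneqq b\|z-z'\|$ otherwise. Let $\hT_n(x,y)$ be the infimum of $\sum_i\tau(x_{i-1},x_i)$ over finite sequences $x=x_0,\dots,x_r=y$ in $[0,n]^d$. On integer points $\hT_n$ agrees with $\T_{\ii0n^d}$ (Lemma~\ref{lem:ext}). The object of study is
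\[
 \tT_n(x,y)\coloneqq\tfrac1n\hT_n(nx,ny),\qquad x,y\in Q.
\]

\paragraph{The limit space.}
Let $\Met$ be the set of pseudometrics $D$ on $Q$ with $D(x,y)\le b\|x-y\|$. It contains $\tT_n$, and it is compact for the uniform distance $\dist$ by the Arzel\`a--Ascoli theorem. Let $\cN$ be the set of seminorms $g\le b\|\cdot\|$. We identify $g\in\cN$ with the element $(x,y)\mapsto g(x-y)$ of $\Met$. The \emph{gradient} of $D\in\Met$ at $z\in(0,1)^d$ is
\[
 (\grad D)_z(u)\coloneqq\liminf_{h\to0}\frac{D(z,z+hu)}{|h|},\qquad u\in\R^d.
\]
It belongs to $\cN$ for almost every $z$ (Lemma~\ref{lem:grad}).

\paragraph{Large deviations.}
We say that $(\tT_n)$ satisfies the \emph{large deviation principle} (LDP) at speed $n^d$ with rate function $I:\Met\to[0,\infty]$ if $I$ is lower semicontinuous and, for all Borel sets $A\subseteq\Met$,
\[
 \inf_{\overline A}I\le\liminf_{n\to\infty}-\frac1{n^d}\log\Pb(\tT_n\in A)
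 \le\limsup_{n\to\infty}-\frac1{n^d}\log\Pb(\tT_n\in A)\le\inf_{\mathring A}I.
\]
As $\Met$ is compact, \cite[Theorem~4.1.11]{DZ} shows that this holds as soon as, for every $D\in\Met$,
\begin{equation}\label{eq:crit}
 \lim_{\eps\to0}\liminf_{n\to\infty}-\frac1{n^d}\log\Pb\big(\dist(\tT_n,D)\le\eps\big)
 =\lim_{\eps\to0}\limsup_{n\to\infty}-\frac1{n^d}\log\Pb\big(\dist(\tT_n,D)\le\eps\big)=I(D).
\end{equation}

\subsection{Main theorems}

\paragraph{One-sided large deviation principle.}
For $D\in\Met$, put
\[
 \Iinf(D)\coloneqq\lim_{\eps\to0}\liminf_{n\to\infty}-\frac1{n^d}\log\Pb\big(\tT_n\ge D-\eps\text{ on }Q^2\big),
\]
and define $\Isup(D)$ in the same way with $\limsup$. The following is \cite[Theorem~1.3]{V}.

\begin{Theorem}\label{thm:one}
The functions $\Iinf$ and $\Isup$ are equal. Call their common value $I^+$, and let $\Iel$ be the restriction of $I^+$ to $\cN$. For every $D\in\Met$:
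\begin{enumerate}[(i)]
\item $\displaystyle I^+(D)=\int_Q\Iel\big((\grad D)_z\big)\dd z$;
\item $I^+(D)=0$ if and only if $D(x,y)\le\mu(x-y)$ for all $x,y\in Q$.
\end{enumerate}
\end{Theorem}

\paragraph{Large deviation principle.}
We describe the possible limits of $\tT_n$ by chains, which remain adequate when $a=0$.

\begin{Definition}
Let $D\in\Met$ and $\delta>0$. A \emph{$\delta$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_r=y$ in $Q$ such that
\[
 \max_i\|x_i-x_{i-1}\|\le\delta\qquad\text{and}\qquad\sum_iD(x_{i-1},x_i)\le D(x,y)+\delta.
\]
We write $D\in\Geo$ if, for all $x,y\in Q$, we have $D(x,y)\ge a\|x-y\|$ and there is a $\delta$-chain from $x$ to $y$ for every $\delta>0$.
\end{Definition}

\begin{Theorem}\label{thm:LDP}
The sequence $(\tT_n)$ satisfies the LDP at speed $n^d$, with the rate function $I$ equal to $I^+$ on $\Geo$ and to $\infty$ elsewhere.
\end{Theorem}

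For $a>0$, the set $\Geo$ consists exactly of the geodesic metrics lying between $a\|\cdot\|$ and $b\|\cdot\|$ (Lemma~\ref{lem:geo}), so this is \cite[Theorem~1.5]{V}. The case $a=0$ is not covered there. By contraction, every continuous functional of $\tT_n$ inherits an LDP. We do not revisit the finer study of particular functionals in \cite[Section~7]{V}.

\subsection{Sketch of the proof}

Section~\ref{sec:prelim} restates the events on the lattice and describes $D$ near a typical point.

Section~\ref{sec:one} proves Theorem~\ref{thm:one}. Cut a box of side $m$ into tiles of side $n$. If the random metric dominates $D$ in the box, then it does so in each tile. The converse holds, up to a factor close to $1$, when the edges near the tile boundaries are slow. These two inclusions give Proposition~\ref{prop:scales}, from which Fatou's lemma yields the existence of the rate and the integral formula.

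Section~\ref{sec:LDP} proves Theorem~\ref{thm:LDP}. Start from a configuration that dominates $D$ and walk along a chain. Whenever the next point is reached later than $D$ prescribes, make the current step fast. Every modified edge is then reached almost exactly on schedule. By the triangle inequality, the modified edges therefore create no shortcut between one another.

\subsection{Related works}

\paragraph{The one-sided estimate.}
Assembling a large box from small ones goes back, in this context, to \cite{CZ,BGS}. Integrating an elementary cost was done for flows by Dembin and Th\'eret \cite{DT}. We take from \cite{V} the use of Kirchheim's theorem, the slow corridors, and the lower bound on the rate by independence and Fatou's lemma. In \cite{V}, tiles are glued twice: first for seminorms, then for general $D$ with a fixed number of growing tiles. The second gluing uses the continuity of $\Iel$ and Lusin's theorem. Here we glue once, with a growing number of tiles of fixed size, and neither ingredient is needed. The positivity in Theorem~\ref{thm:one}(ii) rests on Kesten's idea of using many parallel routes.

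\paragraph{The modification argument.}
The plan of passing from the one-sided estimate to the LDP by making a few edges fast is also from \cite{V}. It is carried out in \cite[Sections~5 and~6]{V} by approximating $D$ with a network of disjoint geodesics, placing a deterministic pattern of fast and slow stretches along each one, and shielding the network by a slow neighbourhood. Lemma~\ref{lem:greedy} replaces this construction and is the main new step. It chooses the fast edges as a function of the configuration, as is done for scalar observables in \cite[Section~7]{V}. The rule itself is akin to the greedy construction of graph spanners \cite{ADDJS}.

\paragraph{Other regimes and models.}
Deviations of the metric below $\mu$ occur at speed $n$ and are treated in \cite{Vn}. See \cite{DDV,Agarwal} for metric-level LDPs in directed models, and \cite{Vinf} for a recent use of $\Iel$ in supercritical percolation.

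\subsection{Notations and classical tools}

We write $\ii pq\coloneqq[p,q]\cap\Z$, and $\lfloor x\rfloor$ for the coordinatewise integer part. Inequalities between functions are pointwise. Besides \eqref{eq:mu} and \eqref{eq:crit}, we use the following results.
\begin{itemize}
\item \emph{Harris' inequality} \cite[Theorem~2.15]{BLM}. Two events that are nondecreasing in finitely many independent real variables satisfy $\Pb(A\cap B)\ge\Pb(A)\Pb(B)$.
\item \emph{Bounded differences} \cite[Theorem~6.2]{BLM}. If $X$ is a function of $N$ independent variables, and changing one of them changes $X$ by at most $K$, then $\Pb(X-\E X\ge s)\le\exp(-2s^2/(NK^2))$ for $s>0$.
\item \emph{Kirchheim's theorem} \cite[Theorem~2]{Kir}. Let $f$ be a Lipschitz map from $\R^d$ to a Banach space with norm $|\cdot|$. For almost every $z$ there is a seminorm $g_z$ such that $|f(x)-f(y)|=g_z(x-y)+o(\|x-z\|+\|y-z\|)$ as $x,y\to z$.
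\item \emph{The midpoint criterion} \cite[Theorem~2.4.16]{BBI}. A complete metric space in which any two points have a midpoint is geodesic.
\end{itemize}

\section{Lattice events and the gradient}\label{sec:prelim}

\subsection{Lattice events}

We work in the box $\Lambda_n\coloneqq\ii0{n-1}^d$, whose translates tile $\Z^d$, and abbreviate $\T_n\coloneqq\T_{\Lambda_n}$. For $D\in\Met$, let $D_n(x,y)\coloneqq nD(x/n,y/n)$. Define
\[
 \LD_n^+(D,\eps)\coloneqq\{\T_n\ge D_n-\eps n\text{ on }\Lambda_n^2\},\qquad
 \LD_n(D,\eps)\coloneqq\{|\T_n-D_n|\le\eps n\text{ on }\Lambda_n^2\},
\]
and
\[
 \phi_n(D,\eps)\coloneqq-n^{-d}\log\Pb\big(\LD^+_n(D,\eps)\big).
\]
The map $[x]_n\coloneqq\lfloor(n-1)x\rfloor$ sends $Q$ onto $\Lambda_n$, and $\|[x]_n-nx\|\le2d$. By Lemma~\ref{lem:ext}, for $n\ge2$ and $x,y\in Q$,
\[
 \big|\,n(\tT_{n-1}-D)(x,y)-(\T_n-D_n)([x]_n,[y]_n)\,\big|\le7bd.
\]
We may therefore use the events $\LD_n(D,\eps)$ in \eqref{eq:crit}, and
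\[
 \Iinf(D)=\sup_{\eps>0}\liminf_{n\to\infty}\phi_n(D,\eps),\qquad
 \Isup(D)=\sup_{\eps>0}\limsup_{n\to\infty}\phi_n(D,\eps).
\]
The function $\phi_n$ is Borel in $D$, by Fubini's theorem, and nonincreasing in $\eps$. Moreover,
\begin{align}
 \phi_n\big(D,\eps+\dist(D,D')\big)&\le\phi_n(D',\eps),\label{eq:cont}\\
 0\le\phi_n(D,\eps)&\le-d\log\nu([b-\eps/d,b])<\infty.\label{eq:bdd}
\end{align}
The first line is an inclusion of events, and it shows that $\Iinf$ and $\Isup$ are lower semicontinuous. The second holds because $\LD^+_n(D,\eps)$ occurs when all weights in $\Lambda_n$ are at least $b-\eps/d$.

Finally, call a finite set $S\subseteq Q$ an \emph{$\eps$-net} if every point of $Q$ is within distance $\eps$ of $S$. For large $n$, every vertex of $\Lambda_n$ is then within distance $2\eps n$ of $[S]_n$. Hence any two pseudometrics $\rho,\rho'\le b\|\cdot\|$ on $\Lambda_n$ satisfy
\begin{equation}\label{eq:net}
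 \max_{\Lambda_n^2}(\rho-\rho')\le\max_{[S]_n^2}(\rho-\rho')+8b\eps n.
\end{equation}

\subsection{Local description of a pseudometric}

Let $D\in\Met$, $z\in Q$ and $0<h\le1$. With $c\coloneqq h\lfloor z/h\rfloor$, define $D^{z,h}\in\Met$ by
\[
 D^{z,h}(x,y)\coloneqq h^{-1}D(c+hx,c+hy)\quad\text{if }c+hQ\subseteq Q,\qquad D^{z,h}\coloneqq0\quad\text{otherwise}.
\]
This is the magnification of $D$ on the cell of the grid $h\Z^d$ that contains $z$.

\begin{Lemma}\label{lem:grad}
For almost every $z\in Q$, we have $(\grad D)_z\in\cN$ and $\dist\big(D^{z,h},(\grad D)_z\big)\to0$ as $h\to0$.
\end{Lemma}

\begin{proof}
Let $p$ be the Euclidean projection onto $Q$. The map $f(x)\coloneqq D(p(x),\cdot)$ is Lipschitz from $\R^d$ to $C(Q)$, and $\|f(x)-f(y)\|_\infty=D(x,y)$ for $x,y\in Q$. Let $z\in(0,1)^d$ be a point where the conclusion of Kirchheim's theorem holds. The pair $(z,z+hu)$ gives $(\grad D)_z=g_z\in\cN$. The pair $(c+hx,c+hy)$, whose points are within distance $dh$ of $z$, gives the uniform convergence.
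\end{proof}

In particular, $z\mapsto(\grad D)_z$ is measurable, being an almost everywhere limit of step functions.

\section{One-sided large deviation principle}\label{sec:one}

We deduce Theorem~\ref{thm:one} from two propositions, proved in Sections~\ref{sec:scales} and~\ref{sec:zero}.

\begin{Proposition}\label{prop:scales}
For every $0<\theta<1$ there is $C_\theta=C_\theta(d,\nu)<\infty$ such that, for all $D\in\Met$, $\eps>0$ and integers $m\ge n\ge1$, with $h\coloneqq n/m$,
\begin{equation}\label{eq:scales}
 \phi_m(\theta D,\eps h)-C_\theta\Big(\eps+\frac1n+h\Big)\;\le\;\int_Q\phi_n(D^{z,h},\eps)\dd z\;\le\;\phi_m(D,\eps h).
\end{equation}
\end{Proposition}

\begin{Proposition}\label{prop:zero}
Let $D\in\Met$. If $D(x,y)\le\mu(x-y)$ for all $x,y\in Q$, then $\Isup(D)=0$. Otherwise $\Iinf(D)>0$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $D\in\Met$ and write $g_z\coloneqq(\grad D)_z$.

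\emph{Upper bound on the rate.} Apply the left inequality in \eqref{eq:scales} with $2\eps$ in place of $\eps$, and let $m\to\infty$ with $n$ fixed. By Lemma~\ref{lem:grad} and \eqref{eq:cont}, for almost every $z$ we eventually have $\phi_n(D^{z,h},2\eps)\le\phi_n(g_z,\eps)$. The integrands are bounded by \eqref{eq:bdd}, so the reverse Fatou lemma gives
\begin{equation}\label{eq:key}
 \Isup(\theta D)\le\int_Q\phi_n(g_z,\eps)\dd z+C_\theta\Big(2\eps+\frac1n\Big).
\end{equation}
If $D$ is a seminorm $g$, the integral equals $\phi_n(g,\eps)$. Take the \emph{lower} limit in $n$, then let $\eps\to0$ and $\theta\to1$. Since $\Isup$ is lower semicontinuous, we get $\Isup(g)\le\Iinf(g)$. Thus $\Iinf$ and $\Isup$ agree on $\cN$, which defines $\Iel$. For general $D$, take the \emph{upper} limit in $n$ in \eqref{eq:key}, using the reverse Fatou lemma again. Letting $\eps\to0$ and $\theta\to1$, we get
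\begin{equation}\label{eq:UB}
 \Isup(D)\le\int_Q\Iel(g_z)\dd z.
\end{equation}

\emph{Lower bound on the rate.} For each $j\ge1$, choose $m_j\ge j^2$ with $\phi_{m_j}(D,j^{-2})\le\Iinf(D)+1/j$. Put $n_j\coloneqq\lceil m_j/j\rceil$ and $h_j\coloneqq n_j/m_j$, so that $n_j\ge j$ and $1/j\le h_j\le2/j$. The right inequality in \eqref{eq:scales}, with $\eps=1/j$, gives
\[
 \int_Q\phi_{n_j}(D^{z,h_j},1/j)\dd z\le\phi_{m_j}(D,j^{-2})\le\Iinf(D)+1/j.
\]
For almost every $z$ and every $\eps>0$, the integrand is eventually at least $\phi_{n_j}(g_z,\eps)$, by Lemma~\ref{lem:grad} and \eqref{eq:cont}. Its lower limit is therefore at least $\Iel(g_z)$, and Fatou's lemma yields $\int_Q\Iel(g_z)\dd z\le\Iinf(D)$.

Together with \eqref{eq:UB}, this proves $\Iinf=\Isup$ and (i). Part (ii) is Proposition~\ref{prop:zero}.
\end{proof}

\subsection{Comparing two scales}\label{sec:scales}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
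Call \emph{tiles} the sets $B=nk+\Lambda_n$, $k\in\Z^d$, that are contained in $\Lambda_m$. They are pairwise disjoint. Let
\[
 \Fav\coloneqq\bigcap_B\big\{\T_B\ge D_m-\eps n\text{ on }B^2\big\}.
\]
For $z\in hk+[0,h)^d$, the event attached to the tile $nk+\Lambda_n$ is a translate of $\LD^+_n(D^{z,h},\eps)$. These events are independent and $\phi_n(0,\eps)=0$, so
\begin{equation}\label{eq:fav}
 -\frac1{m^d}\log\Pb(\Fav)=\int_Q\phi_n(D^{z,h},\eps)\dd z.
\end{equation}
Since $\T_B\ge\T_m$, we have $\LD^+_m(D,\eps h)\subseteq\Fav$. This is the right inequality in \eqref{eq:scales}.

For the left one, write $\theta=1-2\eta$ and put $w\coloneqq\lceil\eps n/(\eta b)\rceil$. The \emph{core} of the tile $nk+\Lambda_n$ is the possibly empty set $nk+\ii w{n-1-w}^d$. An edge of $\Lambda_m$ is a \emph{corridor edge} if one of its endpoints is in no core. There are at most $d(2w/n+h)m^d$ vertices in no core, and each meets at most $2d$ edges. So the event $\Slow$ that all corridor edges have weight at least $(1-\eta)b$ satisfies
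\[
 -\frac1{m^d}\log\Pb(\Slow)\le-2d^2\Big(\frac{2w}n+h\Big)\log\nu\big([(1-\eta)b,b]\big)\le C_\theta\Big(\eps+\frac1n+h\Big).
\]
Both $\Fav$ and $\Slow$ are nondecreasing. By Harris' inequality and \eqref{eq:fav}, it remains to show that
\begin{equation}\label{eq:glue}
 \Fav\cap\Slow\subseteq\LD^+_m(\theta D,\eps h).
\end{equation}

Assume $\Fav\cap\Slow$, and define the \emph{excess} of a path $\pi$ from $x$ to $y$ as $\tau(\pi)-\theta D_m(x,y)$. Then:
\begin{enumerate}[(a)]
\item the excess of a concatenation is at least the sum of the excesses, by the triangle inequality;
\item a path of $\ell$ corridor edges has excess at least $(1-\eta)b\ell-\theta b\ell=\eta b\ell$;
\item a path inside a tile has excess at least $-\eps n$.
\end{enumerate}
Split an arbitrary path in $\Lambda_m$ into edges contained in no tile and maximal subpaths inside tiles. The former are corridor edges, so their excess is nonnegative. Each of the latter, unless it begins the whole path, starts on the boundary of its tile. If it avoids the core, its excess is nonnegative by (b). Otherwise it uses at least $w$ corridor edges before first reaching the core, and its excess is at least $\eta bw-\eps n\ge0$ by (a), (b) and (c). So only the first piece can have negative excess, and the whole path has excess at least $-\eps n=-\eps hm$. This proves \eqref{eq:glue}.
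\end{proof}

\subsection{Zeros of the rate function}\label{sec:zero}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Suppose first that $D\le\mu$, and let $S$ be an $\eps$-net. By \eqref{eq:mu} and stationarity, $\T([x]_n,[y]_n)/n\to\mu(x-y)$ in probability for all $x,y\in S$. Since $\T_n\ge\T$, it follows from \eqref{eq:net} that $\Pb\big(\LD_n^+(D,(1+8b)\eps)\big)\to1$. Hence $\Isup(D)=0$.

Suppose now that $D(x,y)>\mu(x-y)$. By continuity we may take $x$ and $y$ rational and in $(0,1)^d$. By \eqref{eq:mu} we can write $y-x=tv$ with $v\in\Z^d$, $t>0$ and $t\,\E\T(0,v)<D(x,y)$. For $R\ge\|v\|$ and $z\in\Z^d$, let
\[
 Y_z\coloneqq\T_{z+\ii{-R}R^d}(z,z+v).
\]
By dominated convergence we can fix $R$ so that $t\,\E Y_0<D(x,y)$. Then choose $\eps>0$ and a small closed cube $U$ centred at $x$, such that $U$ and $U+tv$ lie in $(0,1)^d$ and $D(x',x'+tv)\ge t\,\E Y_0+3\eps$ for all $x'\in U$. Put $k\coloneqq\lfloor tn\rfloor$ and
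\[
 X\coloneqq\sum_{z\in nU\cap\Z^d}\ \sum_{j=0}^{k-1}Y_{z+jv}.
\]
For large $n$, all the boxes involved lie in $\Lambda_n$. On $\LD_n^+(D,\eps)$, each inner sum is then at least
\[
 \T_n(z,z+kv)\ge nt\,\E Y_0+2\eps n-b\|v\|\ge k\,\E Y_0+\eps n,
\]
so that $X-\E X\ge cn^{d+1}$ with $c>0$ independent of $n$. On the other hand, $X$ depends on at most $dn^d$ weights, and changing one of them changes $X$ by at most $b(2R+1)^dtn$. The bounded differences inequality gives $\Pb(\LD^+_n(D,\eps))\le\exp(-c'n^d)$ for some $c'>0$. Hence $\Iinf(D)\ge c'$.
\end{proof}

\section{Large deviation principle}\label{sec:LDP}

Theorem~\ref{thm:LDP} follows from the next two propositions, proved in Sections~\ref{sec:greedy} and~\ref{sec:excluded}.

\begin{Proposition}\label{prop:modif}
Let $D\in\Geo$ and $\eps>0$. There are $\delta>0$ and $C<\infty$ such that, for large $n$,
\[
 \Pb\big(\LD_n(D,\eps)\big)\ge e^{-Cn}\,\Pb\big(\LD^+_n(D,\delta)\big).
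\]
\end{Proposition}

\begin{Proposition}\label{prop:excluded}
Let $D\in\Met\setminus\Geo$. There is $\eps>0$ such that $\LD_n(D,\eps)$ is empty for large $n$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
We check \eqref{eq:crit}. If $D\notin\Geo$, both limits are infinite by Proposition~\ref{prop:excluded}. If $D\in\Geo$, the first limit is at least $\Iinf(D)$ because $\LD_n(D,\eps)\subseteq\LD^+_n(D,\eps)$. The second is at most $\Isup(D)$ by Proposition~\ref{prop:modif}, because $d\ge2$. Theorem~\ref{thm:one} concludes the proof.
\end{proof}

\subsection{The greedy modification}\label{sec:greedy}

For a set $F$ of edges of $\Lambda_n$, let $\T^F$ denote the passage time in $\Lambda_n$ after the weights in $F$ have been replaced by $a$. It is nonincreasing in $F$. The following lemma is deterministic.

\begin{Lemma}\label{lem:greedy}
Let $\rho$ be a pseudometric on $\Lambda_n$ with $a\|\cdot\|\le\rho\le b\|\cdot\|$, and consider weights in $[a,b]$ such that $\T_n\ge\rho-s$, where $s\ge0$. Let $v_0,\dots,v_r\in\Lambda_n$, and for $1\le i\le r$ let $\pi_i$ be a path in $\Lambda_n$ from $v_{i-1}$ to $v_i$ with exactly $\|v_i-v_{i-1}\|\le\ell$ edges. Then there is a set $F$ of edges of these paths such that
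\[
 \T^F(v_0,v_r)\le\sum_{i=1}^r\rho(v_{i-1},v_i)\qquad\text{and}\qquad\T^F\ge\rho-2s-4b\ell.
\]
\end{Lemma}

\begin{proof}
Put $t_i\coloneqq\sum_{j\le i}\rho(v_{j-1},v_j)$ and $F_0\coloneqq\emptyset$. For $i=1,\dots,r$ in turn, call $i$ \emph{late} if
\[
 \T^{F_{i-1}}(v_0,v_i)>t_i.
\]
If $i$ is late, let $F_i$ be $F_{i-1}$ together with the edges of $\pi_i$. Otherwise let $F_i\coloneqq F_{i-1}$. Set $F\coloneqq F_r$. Since $a\|v_i-v_{i-1}\|\le t_i-t_{i-1}$, induction gives $\T^{F_i}(v_0,v_i)\le t_i$ for all $i$. The case $i=r$ is the first assertion.

We claim that for every late $i$ and every vertex $z$ of $\pi_i$,
\begin{equation}\label{eq:schedule}
 \big|\T^F(v_0,z)-t_i\big|\le b\ell.
\end{equation}
The upper bound follows from $\T^F(v_0,v_i)\le t_i$. For the lower bound, take any path from $v_0$ to $z$, and stop it at its first vertex $z'$ that lies on some $\pi_j$ with $j$ late and $j\ge i$. The stopped path uses no edge of $F\setminus F_{j-1}$, so its time in the final configuration is at least
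\[
 \T^{F_{j-1}}(v_0,z')\ge\T^{F_{j-1}}(v_0,v_j)-b\ell>t_j-b\ell\ge t_i-b\ell.
\]
This proves \eqref{eq:schedule}. If $i,j$ are late, $z\in\pi_i$ and $z'\in\pi_j$, the triangle inequality now gives
\[
 \T^F(z,z')\ge|t_i-t_j|-2b\ell\ge\rho(v_i,v_j)-2b\ell\ge\rho(z,z')-4b\ell.
\]

Finally, take any path from $x$ to $y$ in $\Lambda_n$. If it meets no $\pi_i$ with $i$ late, its time is unchanged, hence at least $\rho(x,y)-s$. Otherwise cut it at its first and last vertices $z,z'$ on such paths. The two outer pieces use no edge of $F$, so its new time is at least
\[
 \big(\rho(x,z)-s\big)+\big(\rho(z,z')-4b\ell\big)+\big(\rho(z',y)-s\big)\ge\rho(x,y)-2s-4b\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modif}]
It is enough to prove the bound with $(2+8b)\eps$ in place of $\eps$. Let $S$ be an $\eps$-net, $N\coloneqq(\#S)^2$ and $\delta\coloneqq2^{-N}\eps$. For each pair $(x,y)\in S^2$, fix a $\delta$-chain $(x_i)$ from $x$ to $y$, and put $v_i\coloneqq[x_i]_n$. For large $n$,
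\[
 \|v_i-v_{i-1}\|\le2\delta n\qquad\text{and}\qquad\sum_iD_n(v_{i-1},v_i)\le D_n([x]_n,[y]_n)+2\delta n.
\]
Join consecutive points $v_{i-1},v_i$ by a fixed lattice path with the least number of edges. Let $P$ be the set of edges used, over all pairs. It is deterministic, and $\#P\le Ln$ for some $L>0$ independent of $n$.

Take a configuration in $\LD^+_n(D,\delta)$, and apply Lemma~\ref{lem:greedy} to the $N$ chains one after another, with $\rho=D_n$ and $\ell=2\delta n$. The error $s$ starts at $\delta n$, and each application doubles $s+8b\delta n$. Weights only decrease, so the upper bounds already obtained persist. We end with a set $F\subseteq P$ such that
\[
 \T^F\ge D_n-(1+8b)\eps n\ \text{ on }\Lambda_n^2,\qquad\T^F\le D_n+2\delta n\le D_n+\eps n\ \text{ on }[S]_n^2.
\]
In view of \eqref{eq:net}, we have shown that
\[
 \LD_n^+(D,\delta)\subseteq\bigcup_{F\subseteq P}G_F,\qquad\text{where}\quad G_F\coloneqq\big\{|\T^F-D_n|\le(1+8b)\eps n\text{ on }\Lambda_n^2\big\}.
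\]

Now fix $F\subseteq P$, and let $p\coloneqq\nu([a,a+\eps/L])>0$. With probability at least $p^{Ln}$, all weights in $F$ are at most $a+\eps/L$, and then $0\le\T_n-\T^F\le\eps n$. The event $G_F$ does not depend on the weights in $F$, so
\[
 \Pb\big(\LD_n(D,(2+8b)\eps)\big)\ge p^{Ln}\,\Pb(G_F).
\]
Summing over the at most $2^{Ln}$ subsets of $P$ gives the result with $C=L\log(2/p)$.
\end{proof}

\subsection{Pseudometrics that cannot be approached}\label{sec:excluded}

\begin{proof}[Proof of Proposition~\ref{prop:excluded}]
Suppose that for every $\eps>0$, the event $\LD_n(D,\eps)$ is nonempty for infinitely many $n$. We show that $D\in\Geo$. The inequality $\T_n\ge a\|\cdot\|$ passes to the limit and gives $D\ge a\|\cdot\|$.

Fix $x,y\in Q$ and $\delta>0$. Partition $Q$ into $N$ cells of diameter at most $\delta/2$, and assign each $v\in\Lambda_n$ to the cell containing $v/n$. Put $\eps\coloneqq\delta/(2N+2)$. Take a large $n$, a configuration in $\LD_n(D,\eps)$, and a self-avoiding path $\gamma$ realizing $\T_n([x]_n,[y]_n)$. Let $v_0\coloneqq[x]_n$. As long as $v_i\ne[y]_n$, let $v_{i+1}$ be the vertex of $\gamma$ that follows its last visit to the cell of $v_i$, or $[y]_n$ if $\gamma$ ends in that cell. No cell is used twice, so we reach $v_r=[y]_n$ with $r\le N$. The steps have norm at most $\delta n/2+1$. Since $\gamma$ is optimal,
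\[
 \sum_iD_n(v_{i-1},v_i)\le\T_n(v_0,v_r)+N\eps n\le D_n(v_0,v_r)+\delta n/2.
\]
For $n$ large enough, $x,v_0/n,\dots,v_r/n,y$ is therefore a $\delta$-chain.
\end{proof}

\appendix
\section{Continuous extension and geodesic metrics}

The two lemmas below match the lattice quantities and the chains with the definitions of \cite{V}.

\begin{Lemma}\label{lem:ext}
For $x,y\in\ii0n^d$, we have $\hT_n(x,y)=\T_{\ii0n^d}(x,y)$.
\end{Lemma}

\begin{proof}
Lattice paths are admissible sequences, which gives ``$\le$''. Conversely, extend $f\coloneqq\T_{\ii0n^d}(x,\cdot)$ to $[0,n]^d$ by multilinear interpolation in each unit cube. Inside a cube, each partial derivative is a convex combination of increments of $f$ along edges, so $f$ is $b$-Lipschitz for $\|\cdot\|$. Along an edge $e$, it is $\tau_e$-Lipschitz. Thus $|f(z)-f(z')|\le\tau(z,z')$ for all $z,z'\in[0,n]^d$. Summing along any sequence from $x$ to $y$ gives $\hT_n(x,y)\ge f(y)$.
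\end{proof}

\begin{Lemma}\label{lem:geo}
Assume $a>0$, and let $D\in\Met$ satisfy $D\ge a\|\cdot\|$. Then $D\in\Geo$ if and only if $D$ is geodesic, that is, any two points are joined by an isometric image of an interval in $(Q,D)$.
\end{Lemma}

\begin{proof}
Sampling a geodesic at times at most $a\delta$ apart gives a $\delta$-chain. Conversely, the steps of a $\delta$-chain from $x$ to $y$ have $D$-length at most $b\delta$, so one of its points $z$ satisfies
\[
 \max\big(D(x,z),D(z,y)\big)\le\tfrac12\big(D(x,y)+\delta\big)+b\delta.
\]
The metric space $(Q,D)$ is compact, so letting $\delta\to0$ produces a midpoint of $x$ and $y$. The midpoint criterion applies.
\end{proof}

\end{document}
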